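# A Direct Approach to Minimum Variance Estimation of a Sparse Signal in Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Knowing that a parameter vector is sparse can reduce the variance with which its entries are estimated. For a sparse vector in white Gaussian noise and a diagonal bias function, Jung's thesis determines this reduction in closed form. It characterizes the attainable bias functions and gives the Barankin bound together with the estimator that achieves it. The proof uses reproducing kernel Hilbert spaces (RKHS).

We give a short proof based on Hermite polynomials in one variable and Bessel's inequality. The key fact is that the correction factor in the optimal estimator is a finite linear combination of likelihood ratios. The proof also corrects the constant term of the original formulas, which is wrong in one case.

## 1 Introduction

A vector is *$S$-sparse* if no more than $S$ of its entries differ from zero. In the *sparse signal in noise model* (SSNM), one observes

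$$
\mathbf y=\mathbf x+\mathbf n,\qquad \mathbf n\sim\mathcal N(\mathbf 0,\sigma^2\mathbf I),\qquad \mathbf x\in\mathcal X_S\triangleq\{\mathbf x'\in\mathbb R^N:\|\mathbf x'\|_0\le S\},
$$

where $\sigma>0$ and $S\in\{1,\dots,N\}$ are known. The task is to estimate a fixed entry $x_k$. Once the bias is prescribed on $\mathcal X_S$ and a point $\mathbf x_0\in\mathcal X_S$ is chosen, two questions arise:

- Does an estimator with this bias and finite variance at $\mathbf x_0$ exist?
- If so, how small can this variance be, and which estimator is best?

The main closed-form result of Jung's thesis, [1, Theorem 5.5.4], answers both questions for *diagonal* bias functions, i.e., those that depend only on $x_k$. This is the theorem we prove.

### 1.1 Outline

Section 2 fixes the terminology, and Section 3 states the two textbook tools we need. Section 4 contains the proof, which consists of Lemma 4.1 and Theorem 4.2. It then compares the result with the original statement and treats general bias functions.

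### 1.2 Contribution and Related Work

The Cramér–Rao bound for sparse vectors was derived in [2]. Lower and upper bounds on the unbiased Barankin bound for the SSNM followed in [3], where the lower bound uses test points obtained by zeroing one entry of $\mathbf x_0$. Exact expressions were presented in [1], [4] and in the journal paper [5], all within the RKHS framework.

The only proof of the theorem known to us is that of [1, Appendix A]. It relies on Parzen's RKHS characterization of minimum variance estimation [6] and on a reproducing property for kernel derivatives. In the harder of its two cases, it passes isometrically to a second RKHS and expands in a multivariate orthonormal basis. It then partitions and resums the resulting series, once for the variance and once for the estimator. The necessity of the existence condition is argued separately in each case. None of these steps is needed below.

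Several of our ingredients are classical. Treating the bias constraints as inner products with likelihood ratios goes back to Barankin [7] and Stein [8]. For a scalar Gaussian mean, the Hermite expansion is the familiar form of Bhattacharyya's bounds [9]. The correction factor itself is due to [1], where it appears, written as a sum, at the end of the computation.

Our contributions are the following.

- **Section 4.1:** We write the correction factor in product form and identify it as a finite combination of likelihood ratios. Its mean and norm then follow without any series.
- **Section 4.2:** We obtain the necessity of the existence condition, the variance bound, and the form and uniqueness of the optimal estimator from one application of Bessel's inequality. Both cases of the theorem are handled together.
- **Section 4.3:** We show that the formulas printed in [1] fail in one case, and that ours agree with them in all others. No hypothesis is added to the theorem.
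- **Section 4.4:** We give a short proof of the companion result for general bias functions, [1, Theorem 5.5.2]. The main proof does not use it.

### 1.3 Notation

The support of $\mathbf x$ is $\operatorname{supp}(\mathbf x)$, and $\mathbf e_k$ is the $k$th unit vector. We write $f(\mathbf y;\mathbf x)$ for the density of $\mathcal N(\mathbf x,\sigma^2\mathbf I)$ and $\mathsf E_{\mathbf x}$ for the corresponding expectation. For a multi-index $\mathbf p\in\mathbb Z_+^N$, we put $\mathbf p!=\prod_i p_i!$ and $\mathbf x^{\mathbf p}=\prod_i x_i^{p_i}$.

## 2 Elements of Minimum Variance Estimation

Prescribing a bias function $c:\mathcal X_S\to\mathbb R$ is the same as prescribing the mean function $\gamma(\mathbf x)\triangleq c(\mathbf x)+x_k$. As in [1], estimators may be randomized, i.e., they may use auxiliary randomness that is independent of $\mathbf y$ and whose law does not depend on $\mathbf x$. Estimators that agree almost surely are identified.

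**Definition 2.1.** An estimator $\hat g$ is *allowed* if its variance $v(\hat g;\mathbf x_0)$ at $\mathbf x_0$ is finite and $\mathsf E_{\mathbf x}\{\hat g\}=\gamma(\mathbf x)$ for all $\mathbf x\in\mathcal X_S$. The bias function is *valid* if an allowed estimator exists. The infimum $L$ of $v(\hat g;\mathbf x_0)$ over the allowed estimators is the *minimum achievable variance*, or *Barankin bound*. An allowed estimator attaining $L$ is a *locally minimum variance* (LMV) estimator.

We work in the space $L^2$ of random variables with finite second moment at $\mathbf x_0$, with inner product $\langle a,b\rangle\triangleq\mathsf E_{\mathbf x_0}\{ab\}$. Each likelihood ratio $\rho_{\mathbf x}\triangleq f(\mathbf y;\mathbf x)/f(\mathbf y;\mathbf x_0)$ is the exponential of an affine function of $\mathbf y$, so it belongs to $L^2$. Moreover,

$$
\mathsf E_{\mathbf x}\{a\}=\langle a,\rho_{\mathbf x}\rangle\qquad\text{for all }a\in L^2,\ \mathbf x\in\mathbb R^N. \tag{1}
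$$

Series of random variables are understood in $L^2$. By (1), we may apply $\mathsf E_{\mathbf x}$ to such a series term by term.

## 3 Mathematical Tools

**Hermite polynomials** [10, Chapter V]. Let $\mathsf H_l(z)\triangleq(-1)^le^{z^2/2}\frac{d^l}{dz^l}e^{-z^2/2}$. For a standard normal variable $z$ and $s\in\mathbb R$,

$$
e^{sz-s^2/2}=\sum_{l\ge0}\frac{s^l}{l!}\mathsf H_l(z),\qquad
\mathsf E\{\mathsf H_l(z)\mathsf H_{l'}(z)\}=l!\,\delta_{l,l'},\qquad
\mathsf E\{\mathsf H_l(z+s)\}=s^l. \tag{2}
$$

The series converges both pointwise and in mean square. The third identity follows from the first two, since $e^{sz-s^2/2}$ is the likelihood ratio of $\mathcal N(s,1)$ to $\mathcal N(0,1)$.

**Bessel's inequality** [11, Chapter 4]. For a countable orthogonal family of nonzero elements $w_l\in L^2$ and any $a\in L^2$,

$$
\|a\|^2\ge\sum_l\frac{\langle a,w_l\rangle^2}{\|w_l\|^2},
\qquad\text{with equality if and only if}\quad
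a=\sum_l\frac{\langle a,w_l\rangle}{\|w_l\|^2}\,w_l. \tag{3}
$$

## 4 The Sparse Signal in Noise Model

### 4.1 The Correction Factor

Consider the set

$$
\mathcal U\triangleq\{\mathbf u\in\mathbb R^N:|\operatorname{supp}(\mathbf u)\cup\{k\}|\le S\}.
$$

It consists of the vectors whose $k$th entry can be changed arbitrarily without leaving $\mathcal X_S$. Every vector in $\mathcal X_S\setminus\mathcal U$ has exactly $S$ nonzero entries, and its $k$th entry is zero. We define a random variable $h$ and a number $t>0$ according to the position of $\mathbf x_0$.

**Case I: $\mathbf x_0\in\mathcal U$.** Put $h\triangleq1$ and $t\triangleq1$.

**Case II: $\mathbf x_0\notin\mathcal U$.** With $\mathcal I\triangleq\operatorname{supp}(\mathbf x_0)$ and $\alpha_i\triangleq\exp\big(-(x_{0,i}^2+2y_ix_{0,i})/(2\sigma^2)\big)$, put

$$
h\triangleq1-\prod_{i\in\mathcal I}(1-\alpha_i),\qquad
t\triangleq1-\prod_{i\in\mathcal I}\big(1-e^{-x_{0,i}^2/\sigma^2}\big). \tag{4}
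$$

In neither case does $h$ involve $y_k$, so $h$ and $y_k$ are independent under every $\mathbf x$.

**Lemma 4.1.** *In both cases, the following hold.*

*(a) $h=\sum_jb_j\rho_{\mathbf u_j}$ for finitely many $b_j\in\mathbb R$ and $\mathbf u_j\in\mathcal U$, where each $\mathbf u_j$ has $k$th entry $x_{0,k}$.*

*(b) $\mathsf E_{\mathbf u}\{h\}=1$ for every $\mathbf u\in\mathcal U$.*

*(c) $\|h\|^2=\sum_jb_j=t$.*

*Proof.* In Case I, all three claims follow from $h=\rho_{\mathbf x_0}=1$. Consider Case II.

(a) Up to a constant factor, $\alpha_i$ is the ratio of the densities of $\mathcal N(0,\sigma^2)$ and $\mathcal N(x_{0,i},\sigma^2)$ at $y_i$. Hence, for $\mathcal J\subseteq\mathcal I$, the product $\prod_{i\in\mathcal J}\alpha_i$ is a multiple of $\rho_{\mathbf u}$, where $\mathbf u$ is $\mathbf x_0$ with the entries in $\mathcal J$ set to zero. When $h$ is multiplied out, the constant term cancels and only nonempty sets $\mathcal J$ remain. For these, $\mathbf u\in\mathcal U$ and $u_k=x_{0,k}$.

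(b) The Gaussian moment generating function gives $\mathsf E_{\mathbf x}\{\alpha_i\}=e^{-x_ix_{0,i}/\sigma^2}$. By independence,

$$
\mathsf E_{\mathbf x}\{h\}=1-\prod_{i\in\mathcal I}\big(1-e^{-x_ix_{0,i}/\sigma^2}\big). \tag{5}
$$

Since $|\mathcal I|=S$ and $k\notin\mathcal I$, every vector in $\mathcal U$ vanishes at some $i\in\mathcal I$. For such a vector, the product is zero.

(c) By (1), (a), (b) and (5),

$$
\|h\|^2=\sum_jb_j\mathsf E_{\mathbf u_j}\{h\}=\sum_jb_j=\mathsf E_{\mathbf x_0}\{h\}=t.\qquad\square
$$

### 4.2 Main Result

**Theorem 4.2.** *Consider the SSNM, a vector $\mathbf x_0\in\mathcal X_S$, and a diagonal bias function whose mean function is an everywhere convergent power series*

$$
\gamma(\mathbf x)=\sum_{l\ge0}\frac{m_l}{l!}(x_k-x_{0,k})^l. \tag{6}
$$

*The bias function is valid if and only if*

$$
B\triangleq\sum_{l\ge1}\frac{m_l^2\sigma^{2l}}{l!}<\infty .
$$

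*In that case, $L=tB$, and the unique LMV estimator is*

$$
\hat g_0=m_0+h\sum_{l\ge1}\frac{m_l\sigma^l}{l!}\,\mathsf H_l\Big(\frac{y_k-x_{0,k}}{\sigma}\Big). \tag{7}
$$

*Proof.* Let $z\triangleq(y_k-x_{0,k})/\sigma$. Under $\mathbf x_0$, this variable is standard normal and independent of $h$. By (2) and Lemma 4.1(c), the family

$$
1,\quad h\mathsf H_1(z),\quad h\mathsf H_2(z),\quad\dots \tag{8}
$$

is orthogonal, and $\|h\mathsf H_l(z)\|^2=t\,l!$.

*Necessity and lower bound.* Let $\hat g$ be allowed, and let $s\in\mathbb R$. Each vector $\mathbf u_j$ of Lemma 4.1(a) has $k$th entry $x_{0,k}$, so

$$
\rho_{\mathbf u_j}\,e^{sz-s^2/2}=\rho_{\mathbf u_j+\sigma s\mathbf e_k}.
$$

Since $\mathbf u_j\in\mathcal U$, the point $\mathbf u_j+\sigma s\mathbf e_k$ lies in $\mathcal X_S$, where the mean of $\hat g$ is prescribed. Therefore,

$$
\sum_{l\ge0}\frac{s^l}{l!}\langle\hat g,h\mathsf H_l(z)\rangle
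=\big\langle\hat g,\,h\,e^{sz-s^2/2}\big\rangle
=\sum_jb_j\,\gamma(\mathbf u_j+\sigma s\mathbf e_k)
=t\sum_{l\ge0}\frac{s^l}{l!}\,m_l\sigma^l .
$$

The first equality holds because, by independence, the series in (2) still converges in $L^2$ after multiplication by $h$. The second uses (1), and the third uses (6) and Lemma 4.1(c).

Comparing coefficients gives $\langle\hat g,h\mathsf H_l(z)\rangle=t\,m_l\sigma^l$. Also, $\langle\hat g,1\rangle=\gamma(\mathbf x_0)=m_0$. Bessel's inequality (3) for the family (8) thus reads

$$
v(\hat g;\mathbf x_0)=\|\hat g\|^2-m_0^2\ \ge\ tB .
$$

In particular, $B<\infty$, and equality holds if and only if $\hat g=\hat g_0$.

*Sufficiency and attainment.* Let $B<\infty$. By the orthogonality of (8), the series (7) converges in $L^2$ and $v(\hat g_0;\mathbf x_0)=tB$. Taking expectations term by term, and using independence and (2), we obtain

$$
\mathsf E_{\mathbf x}\{\hat g_0\}=m_0+\mathsf E_{\mathbf x}\{h\}\,\big(\gamma(\mathbf x)-m_0\big),\qquad\mathbf x\in\mathcal X_S .
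$$

If $\mathbf x_0\in\mathcal U$ or $\mathbf x\in\mathcal U$, then $\mathsf E_{\mathbf x}\{h\}=1$. Otherwise, $x_k=x_{0,k}=0$, so $\gamma(\mathbf x)=m_0$. Either way, the right-hand side equals $\gamma(\mathbf x)$, and $\hat g_0$ is allowed. $\square$

### 4.3 Comparison with the Original Statement

The hypotheses, the validity criterion and the two cases are those of [1, Theorem 5.5.4]. There, $h$ and $t$ are written as sums, which equal (4) by the telescoping identity

$$
\sum_{j=1}^Sa_j\prod_{j'<j}(1-a_{j'})=1-\prod_{j=1}^S(1-a_j).
$$

In our notation, the variance and the estimator printed in [1] are

$$
tB-(1-t)\,m_0^2\qquad\text{and}\qquad\hat g_0-(1-h)\,m_0. \tag{9}
$$

They coincide with those of Theorem 4.2 in Case I, and in Case II whenever $m_0=0$. This covers unbiased estimation and the bias functions of hard and soft thresholding. Indeed, their mean functions are odd in $x_k$, and $x_{0,k}=0$ in Case II.

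In Case II with $m_0\ne0$, the expressions (9) are false, because $t<1$. The printed estimator then has mean $tm_0\neq\gamma(\mathbf x_0)$ at $\mathbf x_0$. For $\gamma\equiv1$, the printed variance is $t-1<0$. The error arises in [1, Appendix A], where the partition of the index set $\mathcal A^{(l)}$ misses, for $l=0$, the multi-indices whose support is all of $\operatorname{supp}(\mathbf x_0)$. These remarks concern the arXiv version of [1]; we have not checked the corresponding formulas in [4], [5].

The same correction applies to [1, Corollary 5.5.7], which takes the following form.

**Corollary 4.3.** *Let $\gamma$ be the mean function of an estimator $\varphi(y_k)$ with finite variance at $\mathbf x_0$. Then $L=t\,v(\varphi;\mathbf x_0)$, and the LMV estimator is $\gamma(\mathbf x_0)+h\,\big(\varphi(y_k)-\gamma(\mathbf x_0)\big)$.*

*Proof.* The Hermite polynomials are complete among the square-integrable functions of a standard normal variable [10]. Hence $\varphi(y_k)=\sum_{l\ge0}m_l\sigma^l\mathsf H_l(z)/l!$ for some coefficients $m_l$, and $B=v(\varphi;\mathbf x_0)$. Taking expectations term by term gives (6), so Theorem 4.2 applies. $\square$

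### 4.4 General Bias Functions

The same two tools yield [1, Theorem 5.5.2], which allows any bias function but leaves the answer as a multivariate series. Let $\mathcal P\triangleq\mathbb Z_+^N\cap\mathcal X_S$ and

$$
\nu(\mathbf x)\triangleq\exp\Big(\frac{\mathbf x^T\mathbf x_0}{\sigma}-\frac{\|\mathbf x_0\|_2^2}{2\sigma^2}\Big),\qquad
q_{\mathbf p}\triangleq\frac1{\sqrt{\mathbf p!}}\,\frac{\partial^{\mathbf p}\big[\nu(\mathbf x)\rho_{\sigma\mathbf x}\big]}{\partial\mathbf x^{\mathbf p}}\bigg|_{\mathbf x=\mathbf 0}.
$$

**Theorem 4.4.** *A bias function for the SSNM is valid if and only if there is a sequence $a\in\ell^2(\mathcal P)$ such that*

$$
\nu(\mathbf x)\gamma(\sigma\mathbf x)=\sum_{\mathbf p\in\mathcal P}a[\mathbf p]\frac{\mathbf x^{\mathbf p}}{\sqrt{\mathbf p!}}\qquad\text{for all }\mathbf x\in\mathcal X_S. \tag{10}
$$

*This sequence is unique: $\sqrt{\mathbf p!}\,a[\mathbf p]$ is the partial derivative of order $\mathbf p$ of the left-hand side at $\mathbf 0$. Moreover, $L=\sum_{\mathbf p\in\mathcal P}a[\mathbf p]^2-\gamma(\mathbf x_0)^2$, and the LMV estimator is $\sum_{\mathbf p\in\mathcal P}a[\mathbf p]\,q_{\mathbf p}$.*

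*Proof.* With $\zeta_i\triangleq(y_i+x_{0,i})/\sigma$, we have

$$
\nu(\mathbf x)\rho_{\sigma\mathbf x}=e^{-\mathbf y^T\mathbf x_0/\sigma^2}\prod_{i=1}^Ne^{x_i\zeta_i-x_i^2/2},
\qquad\text{and so, by (2),}\qquad
q_{\mathbf p}=e^{-\mathbf y^T\mathbf x_0/\sigma^2}\prod_{i=1}^N\frac{\mathsf H_{p_i}(\zeta_i)}{\sqrt{p_i!}} .
$$

Now $e^{-2\mathbf y^T\mathbf x_0/\sigma^2}f(\mathbf y;\mathbf x_0)=f(\mathbf y;-\mathbf x_0)$, and under the latter density the $\zeta_i$ are independent standard normal variables. Hence the $q_{\mathbf p}$ are orthonormal, and the Taylor series $\nu(\mathbf x)\rho_{\sigma\mathbf x}=\sum_{\mathbf p}q_{\mathbf p}\mathbf x^{\mathbf p}/\sqrt{\mathbf p!}$ converges in $L^2$. For $\mathbf x\in\mathcal X_S$, the terms with $\mathbf p\notin\mathcal P$ vanish. By (1), every $\hat g\in L^2$ therefore satisfies

$$
\nu(\mathbf x)\,\mathsf E_{\sigma\mathbf x}\{\hat g\}=\sum_{\mathbf p\in\mathcal P}\langle\hat g,q_{\mathbf p}\rangle\frac{\mathbf x^{\mathbf p}}{\sqrt{\mathbf p!}},\qquad\mathbf x\in\mathcal X_S .
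$$

Thus $\hat g$ is allowed if and only if (10) holds with $a[\mathbf p]=\langle\hat g,q_{\mathbf p}\rangle$. As $\hat g$ ranges over $L^2$, these coefficient sequences range over $\ell^2(\mathcal P)$, which proves the validity criterion.

The series in (10) converges absolutely everywhere by the Cauchy–Schwarz inequality. Its coefficient $a[\mathbf p]$ is therefore determined by differentiating within the subspace $\{\mathbf x:\operatorname{supp}(\mathbf x)\subseteq\operatorname{supp}(\mathbf p)\}\subseteq\mathcal X_S$. So all allowed estimators share the same coefficients, and (3) gives the remaining claims. $\square$

## 5 Conclusion and Outlook

We derived the Barankin bound and the LMV estimator for the SSNM with a diagonal bias function, with a corrected constant term. The proof also explains why a closed form exists. The lower bound uses the bias constraint only on finitely many lines parallel to $\mathbf e_k$, one in Case I and $2^S-1$ in Case II. The best estimator for these lines already has the prescribed bias on all of $\mathcal X_S$.

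We did not treat the other models of [1], which suggest two topics for further work.

- **Covariance Estimation.** Lemma 4.1 rests mainly on the independence of the coordinates. An analogue for the diagonalizable covariance model of [1, Section 6.4] may extend the exact result obtained there for $S=1$ to every $S$.
- **General System Matrices.** For $\mathbf y=\mathbf H\mathbf x+\mathbf n$, the likelihood ratios no longer split into independent factors. One may ask for which matrices $\mathbf H$ finitely many lines still determine the Barankin bound.
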